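\documentclass[12pt]{article}
\title{The Swaps of a Random Reduced Word}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{conj}{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{eg}[thm]{Example}

\newcommand{\ess}{\mathcal{S}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\law}{\mathfrak{s}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\maketitle

\begin{abstract}
A reduced word for a permutation $w$ is a shortest sequence of
nearest-neighbour swaps with product $w$. For the reverse
permutation, the first swap of a uniformly random reduced word is
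asymptotically semicircular. We prove that every permuton other than
the diagonal has such a law: if $w_n$ converges to the permuton, then
the location of the first swap has a limit distribution, which
depends only on the permuton and does so continuously. We also prove
a law of large numbers for the initial swaps, valid for every
permutation, and show that at later times the density of swaps is a
universal function of the current configuration. Whether the
configuration itself has a deterministic limit remains open. The main
tool is an exact inequality of Brunn--Minkowski type for reduced
words.
\end{abstract}

\section{Introduction}

Write $\ess_n$ for the group of permutations of $\{1,\dots,n\}$,
composed from right to left. The {\bf swap} $\tau_s$ at location $s$
is the transposition of $s$ and $s+1$. If $w\in\ess_n$ has
$\ell=\inv(w)$ inversions, a {\bf reduced word} for $w$ is a sequence
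$\omega=(s_1,\dots,s_\ell)$ with
\[
\tau_{s_1}\cdots\tau_{s_\ell}=w.
\]
Its {\bf configuration} after $k$ steps is
$\sigma_k:=\tau_{s_1}\cdots\tau_{s_k}$, and $\sigma_k(i)$ is the
{\bf particle} then at location $i$. Let $\Omega(w)$ be the set of
reduced words for $w$, let $R(w)$ be their number, and let $\P_w$ be
the uniform measure on $\Omega(w)$.

The reduced words for the reverse permutation are the sorting
networks. Angel, Holroyd, Romik and Vir\'ag \cite{AHRV} showed that
the swaps of a uniform sorting network follow the semicircle law.
Their conjectures on its trajectories and configurations were proved
by Dauvergne \cite{D}, who raised the problem of treating other
permutations \cite[Section 1.4]{D}. For a general $w$ the swaps are
not stationary and $R(w)$ has no product formula. The results below
hold for all permutations.

A {\bf permuton} is a probability measure on $[0,1]^2$ with uniform
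marginals. The permuton $\mu_w$ of $w\in\ess_n$ spreads mass $1/n$
evenly over each of the squares
$[\frac{i-1}n,\frac in]\times[\frac{w(i)-1}n,\frac{w(i)}n]$. For
$w_n\in\ess_n$, with $n\to\infty$ possibly along a subsequence, we
write $w_n\to\mu$ if $\mu_{w_n}$ converges weakly to $\mu$. Every
permuton arises in this way \cite{HKMRS}, and then
\[
\frac{\inv(w_n)}{n^2}\to
\iota(\mu):=(\mu\times\mu)\big\{((x,y),(x',y')):x<x',\ y>y'\big\}.
\]
Only the diagonal permuton has $\iota(\mu)=0$. By a {\bf test
function} we mean a $1$-Lipschitz function $\phi:[0,1]\to[0,1]$. For
$w\neq\id$ put $p_w(\phi):=\E_w\,\phi(s_1/n)$.

\begin{thm}[Law of the first swap]\label{T:first}
\mbox{}
\begin{enumerate}
\item[(i)] For each permuton $\mu$ other than the diagonal there is a
probability measure $\law[\mu]$ on $[0,1]$ such that, whenever
$w_n\to\mu$,
\[
s_1/n\Longrightarrow\law[\mu]\qquad\text{under }\P_{w_n}.
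\]
The map $\mu\mapsto\law[\mu]$ is weakly continuous.
\item[(ii)] Let $w,w'\in\ess_n\setminus\{\id\}$ and
$\frac1n\le\delta\le\frac12$. If $\mu_w$ and $\mu_{w'}$ differ by at
most $\delta$ on every rectangle $[0,x]\times[0,y]$, then for every
test function $\phi$,
\[
|p_w(\phi)-p_{w'}(\phi)|\le
\frac{Cn^2}{\inv(w)}\Big(\delta\log\frac1\delta\Big)^{1/4},
\]
where $C$ is an absolute constant.
\end{enumerate}
\end{thm}

The probability that $s_1=k$ is either zero or $R(\tau_kw)/R(w)$,
according to the order of $k$ and $k+1$ in $w$. So each individual
probability depends on details that the permuton does not record. The
theorem says that their local averages do not.

\begin{eg}
Let $t\in(0,1)$, and let $w_n$ be any permutations converging to the
Archimedes measure $\mathfrak{Arch}_t$ of \cite{AHRV}, rescaled to
$[0,1]^2$. Then the first swap under $\P_{w_n}$ is asymptotically
semicircular.
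\end{eg}

Indeed, an initial segment of a uniform sorting network is a uniform
reduced word for the configuration that it reaches. After a fraction
$t$ of the swaps this configuration converges in probability to
$\mathfrak{Arch}_t$ \cite[Theorem 2]{D}. Since the first swap of the
network is asymptotically semicircular \cite[Theorem 1]{AHRV},
$\law[\mathfrak{Arch}_t]$ must be the semicircle law.

Our next result says that the law of $s_1$ can be read from a single
sample.

\begin{thm}[Law of large numbers]\label{T:LLN}
For every $w\in\ess_n$ with $\ell$ inversions, every $1\le k\le\ell$
and every test function $\phi$,
\[
\E_w\Big|\frac1k\sum_{j=1}^k\phi(s_j/n)-p_w(\phi)\Big|
\le 12\sqrt{\frac k\ell}+\frac{16}{\sqrt k}.
\]
\end{thm}

Both terms are needed, as one sees by taking $\phi(x)=|x-\frac12|$.
If $w$ exchanges the two halves of $\{1,\dots,n\}$, then $s_1=n/2$,
while the first $k$ swaps spread over a distance of order at least
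$\sqrt k$. If $w=\tau_1\tau_3\tau_5\cdots$, the swaps come in uniformly
random order, and the error has order $k^{-1/2}$ for $k\le\ell/2$.

The measures $\law[\mu]$ also govern the swaps at all later times, by
a rule that does not involve the target permutation.

\begin{thm}[The configuration determines the swaps]\label{T:process}
Let $w_n\to\mu$ with $\iota(\mu)>0$, and put $\ell=\inv(w_n)$. For
every continuous $\psi:[0,1]^2\to\mathbb R$,
\[
\frac1\ell\sum_{k=1}^{\ell}\Big(\psi\Big(\frac k\ell,\frac{s_k}n\Big)
-\int\psi\Big(\frac k\ell,x\Big)\,
\law\big[\mu_{\sigma_k^{-1}}\big](dx)\Big)\to0
\]
in probability under $\P_{w_n}$.
\end{thm}

These results rest on an exact inequality. Give the swaps times
$t_1<\dots<t_\ell$, the order statistics of $\ell$ uniform points of
$[0,1]$ chosen independently of each other and of the word. We call
the result a {\bf timed word}, and still write $\P_w$ for its law. Let
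$T_k$ be the first time of a swap at one of the locations $k-1,k,k+1$,
with $T_k:=1$ if there is none.

\begin{thm}[Delay inequality]\label{T:delay}
For every $w\in\ess_n$ with $\ell\ge1$ inversions and all
$\lambda_1,\dots,\lambda_{n-1}\in[0,1]$,
\[
\P_w\big(T_k\ge\lambda_k\text{ for all }k\big)\le
\Big(1-\sum_k\lambda_k\,\P_w(s_1=k)\Big)^{\ell}.
\]
\end{thm}

The right side is the probability that none of $\ell$ independent
points falls below the graph of $\lambda$, if each has a uniform time
and a location distributed as $s_1$. So the law of a single swap
bounds the probability of an event that may be as rare as $e^{-cn^2}$.

Our results fall short of a full limit shape theorem, which would
require the following.

\begin{conj}[Limit shape]\label{C:shape}
If $w_n\to\mu$, then for each $t\in(0,1)$ the permuton of
$\sigma_{\lfloor t\ell\rfloor}$ converges in probability under
$\P_{w_n}$ to a permuton depending only on $\mu$ and $t$.
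\end{conj}

We do not prove this. Theorem \ref{T:process} says where the swaps
occur, but not which particles they exchange, so it does not give a
closed equation for the configuration.

\subsection*{Remarks}

\paragraph{History and connections.}
The enumeration of reduced words goes back to Stanley \cite{St} and
to Edelman and Greene \cite{EG}. For sorting networks, the first swap
is studied further in \cite{FG}, and the local limit is constructed in
\cite{ADHV,GR}. For a permutation with a single descent, reduced words
are standard Young tableaux, and the law of the swap given by the
largest entry is Kerov's cotransition measure \cite{K}. Thus
$\law[\mu]$ extends both the semicircle law and the cotransition
measure. As far as we know, earlier limit laws for the first swap all
come from exact formulas for tableaux. We have no explicit formula for
$\law[\mu]$ in general; it is characterized in \eqref{eq:char} as the
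derivative of a free energy.

\paragraph{About the proofs.}
If $w$ avoids the pattern $321$, its timed words form a single convex
polytope, and Theorem \ref{T:delay} follows directly from the
Brunn--Minkowski inequality. In general they form a union of many
polytopes. We recover convexity by attaching a polynomial to each
timed word and multiplying polynomials. This way of proving concavity
is due to Okounkov \cite{O}; see also \cite{KK,LM}. Our polynomials
are functions on the matrices supported on the inversion set of $w$.
Liu \cite{L} proved that the closure of this space in the Grassmannian
has degree $R(w)$; see also \cite{Pa}. Section \ref{S:poly} gives an
elementary version of that count, together with the orders of
vanishing that we need.

Section \ref{S:LLN} gives a matching lower bound for small delays.
This expresses $p_w(\phi)$, up to a small error, through a large
deviation probability. Section \ref{S:free} shows that the rate of
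that probability depends only on the permuton. It adapts the dilation
method that Basu, Ganguly and Sly \cite{BGS} introduced for first
passage percolation (see also \cite{V}). A similar assembly of blocks
is applied to reduced pipe dreams by Setiabrata \cite{Se}.

\section{Preliminaries}

The {\bf inversion set} of $w$ is
\[
I(w):=\{(a,b):a<b,\ w^{-1}(a)>w^{-1}(b)\}.
\]
A reduced word exchanges each pair of particles in $I(w)$ once, and
exchanges no other pair. The possible first swaps form the set
$D(w):=\{k:(k,k+1)\in I(w)\}$. For $k\in D(w)$, the words beginning
with $k$ continue with an arbitrary element of $\Omega(\tau_kw)$, and
$I(\tau_kw)$ is obtained from $I(w)\setminus\{(k,k+1)\}$ by
interchanging the labels $k$ and $k+1$. In particular, for $w\ne\id$,
\begin{equation}\label{eq:rec}
R(w)=\sum_{k\in D(w)}R(\tau_kw).
\end{equation}

Two words are in the same {\bf commutation class} if they are related
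by interchanging consecutive letters that differ by at least $2$.
Index the swaps by the pairs $e\in I(w)$ that they exchange. The class
determines the location $x_e$ of each swap. It also determines the
partial order generated by declaring $e\prec f$ when $e$ occurs before
$f$ and $|x_e-x_f|\le1$. The words in the class are the linear
extensions of this order. Up to a null set, the timed words in the
class therefore form the polytope
\begin{equation}\label{eq:polytope}
\big\{t\in[0,1]^{I(w)}:t_e<t_f\text{ whenever }e\prec f\big\},
\end{equation}
and $\P_w$ is normalized Lebesgue measure on the disjoint union of
these polytopes. For a function $\lambda:[0,1]\to[0,1]$ define
\[
Q_w(\lambda):=\P_w\big(t_j\ge\lambda(s_j/n)\text{ for all }j\big).
\]

\begin{lemma}[Monotone subsequences]\label{L:mono}
For $\theta\in(0,1]$, let $L_\theta$ be the greatest length of a
strictly monotone subsequence of $(s_j:t_j\le\theta)$. For every
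$w\in\ess_n$ we have $\E_wL_\theta\le6n\sqrt\theta+2$.
\end{lemma}

\begin{proof}
Edelman--Greene insertion \cite{EG} is a bijection from $\Omega(w)$ to
pairs of tableaux of equal shape. The first has strictly increasing
rows and columns and has reading word in $\Omega(w)$. The second is an
arbitrary standard tableau. So the common shape $\kappa$ fits in an
$n\times n$ square, and given $\kappa$ the standard tableau is
uniform. Let $J$ be the number of swaps by time $\theta$, and let
$\nu$ be the shape filled by the entries $1,\dots,J$. Every strictly
increasing subsequence of $s_1,\dots,s_J$ has length at most $\nu_1$,
because each of its terms enters the first row to the right of the
previous one; see \cite[Section 7]{AHRV}.

Write $(j)_r:=j(j-1)\cdots(j-r+1)$. Let $h_r(\nu)$ be $(|\nu|)_r$
times the probability that a uniform standard tableau of shape $\nu$
has $1,\dots,r$ in its first row. Okounkov and Olshanski
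\cite[Sections 8 and 11]{OO} proved that
\[
h_r(\nu)=\sum_{i_1\le\dots\le i_r}
(\nu_{i_1}-r+1)(\nu_{i_2}-r+2)\cdots\nu_{i_r}.
\]
Read from right to left, the factors in a term start nonnegative and
decrease by at most one at each step. So a term with a negative factor
also has a zero factor. It follows that $h_r(\nu)\ge r!$ when
$\nu_1\ge r$, and that
$h_r(\kappa)\le n^r\binom{n+r-1}r\le(2n^2)^r/r!$ for $r\le n$.

Given $\nu$, the entries $1,\dots,J$ form a uniform tableau of shape
$\nu$. Also $J$ is binomial and independent of the word, with
$\E(J)_r=\theta^r(\ell)_r$. Hence $\E h_r(\nu)=\theta^r\E h_r(\kappa)$,
and
\[
\P_w(\nu_1\ge r)\le\frac{(2\theta n^2)^r}{(r!)^2}\le2^{-r}
\qquad\text{for }r\ge6n\sqrt\theta .
\]
The reflection $s\mapsto n-s$ maps $\Omega(w)$ onto the set of reduced
words of another permutation, so the same bound holds for decreasing
subsequences. Now sum over $r$.
\end{proof}

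\section{Polynomials on the inversion set}\label{S:poly}

Let $V(w)$ be the space of complex $n\times n$ matrices $Z=(z_{ab})$
with $z_{ab}=0$ for $(a,b)\notin I(w)$. It has dimension $\ell$. A
{\bf block} is a nonempty product set $A\times B\subseteq I(w)$. For a
nonzero polynomial $f$ on $V(w)$, its {\bf degree on the block} is the
degree in $t$ of $f(Z+t\,uv^{T})$, viewed as a polynomial in $t$, $Z$,
$u\in\mathbb C^A$ and $v\in\mathbb C^B$. This degree is additive under
products, and does not decrease when the block is enlarged.

Let $\LL_m=\LL_m(w)$ be the vector space of polynomials of degree at
most $m$ on every block. Then $\LL_m\LL_{m'}\subseteq\LL_{m+m'}$. A
determinant is an affine function along any line with a direction of
rank one, so every minor of $Z$ belongs to $\LL_1$. For $k\in D(w)$,
interchanging the labels $k$ and $k+1$ identifies the hyperplane
$\{z_{k,k+1}=0\}$ with $V(\tau_kw)$. Let $\ord_kf$ be the exponent of
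the largest power of $z_{k,k+1}$ dividing $f$, and put
\[
P:=\prod_{k\in D(w)}z_{k,k+1}.
\]

\begin{lemma}[Dimension]\label{L:dim}
For all $m\ge0$ we have $\dim\LL_m(w)\le R(w)\binom{m+\ell}\ell$.
\end{lemma}

\begin{proof}
This is clear for $\ell=0$, so let $\ell\ge1$. We claim that a maximal
block $A\times B$ contains exactly one pair of the form $(k,k+1)$.
Since $\max A<\min B$, the only candidate has $k=\max A$. Suppose that
$k+1<\min B$. If $w^{-1}(k+1)<\min w^{-1}(A)$, then $k+1$ can be added
to $B$. Otherwise $w^{-1}(k+1)>\min w^{-1}(A)>\max w^{-1}(B)$, and
$k+1$ can be added to $A$. Either case contradicts maximality.

Thus $P$ has degree exactly $1$ on every maximal block. Restriction to
the hyperplanes $\{z_{k,k+1}=0\}$ gives a linear map
\[
\LL_m(w)\to\bigoplus_{k\in D(w)}\LL_m(\tau_kw),
\]
because each block for $\tau_kw$ is, after relabelling, a block for
$w$. An element of the kernel is divisible by $P$, and the quotient
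lies in $\LL_{m-1}(w)$, where $\LL_{-1}(w)=0$. Therefore
\[
\dim\LL_m(w)\le\dim\LL_{m-1}(w)+\sum_{k\in D(w)}\dim\LL_m(\tau_kw).
\]
The lemma follows by induction from \eqref{eq:rec} and Pascal's rule.
\end{proof}

We now construct almost a basis. Fix $\omega\in\Omega(w)$. For
$0\le j<\ell$ let
\[
D_j:=\big\{i:(\sigma_j(i),\sigma_j(i+1))\in I(w)\big\}
\]
be the set of swaps available after $j$ steps. For $H\subseteq D_j$
consider the minor
\[
M_j(H):=\det\big(z_{\sigma_j(i),\,\sigma_j(i'+1)}\big)_{i,i'\in H},
\]
with $M_j(\emptyset):=1$. For $j=0$ the matrix is triangular, so
$M_0(H)=\prod_{i\in H}z_{i,i+1}$. Given a vector
$\bm=(m_0,\dots,m_{\ell-1})$ of nonnegative integers with sum $|\bm|$,
define
\[
f_{\omega,\bm}:=\prod_{j=0}^{\ell-1}
M_j(D_j)^{m_j}\,M_j\big(D_j\setminus\{s_{j+1}\}\big)
\ \in\ \LL_{|\bm|+\ell}.
\]
The exponent $m_j$ will play the role of the waiting time before the
swap $s_{j+1}$.

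\begin{lemma}[Orders of vanishing]\label{L:ord}
\mbox{}
\begin{enumerate}
\item[(i)] Let $f=\sum c_{\omega,\bm}f_{\omega,\bm}$ be a nonempty
finite sum over distinct pairs $(\omega,\bm)$, with nonzero
coefficients. Then $f\ne0$. If $\ell\ge1$ and $(\omega,\bm)$ is a term
with the smallest $m_0$, then $\ord_{s_1(\omega)}f=m_0$.
\item[(ii)] Let $k\in D(w)$, and let $J$ be the first index with
$|s_J-k|\le1$. Then $\ord_kf_{\omega,\bm}\ge m_0+\dots+m_{J-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\it Part (i).} We use induction on $\ell$, the case $\ell=0$ being
trivial. Let $k=s_1(\omega)$ for the chosen term. Every term is
divisible by $P^{m_0}$. Set $z_{k,k+1}=0$ in $f/P^{m_0}$. This kills
the terms with a larger first exponent. It also kills those whose
first letter is some $k'\ne k$, since $z_{k,k+1}$ divides
$M_0(D_0\setminus\{k'\})$. In each remaining term, the factors with
$j\ge1$ restrict to the polynomial on $V(\tau_kw)$ attached to
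$(s_2,\dots,s_\ell)$ and $(m_1,\dots,m_{\ell-1})$. So the restriction
of $f/P^{m_0}$ is $M_0(D_0\setminus\{k\})$ times a sum of the same
kind for $\tau_kw$. This is nonzero by induction, which proves both
claims.

{\it Part (ii).} For $j<J$, the permutation $\sigma_j$ fixes $k$ and
$k+1$ and preserves $\{1,\dots,k-1\}$. In particular $k\in D_j$. If
$i\ge k\ge i'$ and $(i,i')\ne(k,k)$, then
$\sigma_j(i)\ge\sigma_j(i'+1)$, so the $(i,i')$ entry of the matrix
defining $M_j(D_j)$ is zero. That matrix is therefore block triangular,
and one of its diagonal blocks is the single entry $z_{k,k+1}$. Hence
$z_{k,k+1}$ divides $M_j(D_j)$ for every $j<J$.
\end{proof}

\section{The delay inequality}

Let $\ell\ge1$. For a real vector $\ba=(a_k)$, let $N_m(\ba)$ be the
dimension of
\[
\LL_m[\ba]:=\{f\in\LL_m:\ord_kf\ge a_k\text{ for all }k\in D(w)\}.
\]

\begin{lemma}[Concavity]\label{L:BM}
If $N_m(\ba)$ and $N_{m'}(\ba')$ are nonzero, then
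\[
N_{m+m'+\ell}(\ba+\ba')^{1/\ell}\ge
N_m(\ba)^{1/\ell}+N_{m'}(\ba')^{1/\ell}.
\]
\end{lemma}

\begin{proof}
Order the monomials lexicographically. Let
$\Gamma,\Gamma',\Gamma''\subset\mathbb Z^\ell$ be the sets of leading
exponents of the nonzero elements of $\LL_m[\ba]$, $\LL_{m'}[\ba']$ and
$\LL_{m+m'+\ell}[\ba+\ba']$ respectively. By Gaussian elimination,
their sizes are the dimensions of these spaces. Leading exponents add
under multiplication, and every squarefree monomial lies in
$\LL_\ell$. So $\Gamma+\Gamma'+\{0,1\}^\ell\subseteq\Gamma''$, and
hence
\[
(\Gamma+[0,1]^\ell)+(\Gamma'+[0,1]^\ell)\subseteq\Gamma''+[0,1]^\ell.
\]
The three unions of cubes have volumes $\#\Gamma$, $\#\Gamma'$ and
$\#\Gamma''$. Apply the Brunn--Minkowski inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:delay}]
Let $q$ be the probability to be bounded; we may assume that $q>0$.
Write $\pi_k:=\P_w(s_1=k)$ and $v:=R(w)/\ell!$. We keep $w$ fixed and
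let $m\to\infty$.

To a pair $(\omega,\bm)$ with $|\bm|\le m$ assign the times
$t_j=(m_0+\dots+m_{j-1})/m$. These are the lattice points of mesh
$1/m$ in the set of timed words, which has volume $v$. By Lemma
\ref{L:ord}(ii), if $T_k\ge\lambda_k$ for all $k$ then
$f_{\omega,\bm}\in\LL_{m+\ell}[m\lambda]$. These polynomials are
linearly independent by Lemma \ref{L:ord}(i), so
\begin{equation}\label{eq:lower}
N_{m+\ell}(m\lambda)\ge(q+o(1))\,v\,m^\ell,\qquad
N_{m+\ell}(0)\ge(1+o(1))\,v\,m^\ell.
\end{equation}

Fix an integer $K\ge2$, and consider the $f_{\omega,\bm}$ with
$|\bm|\le Km$ and $m_0<m\lambda_{s_1}$. Their number is
\[
\Big(1-\sum_k\pi_k(1-\lambda_k/K)^\ell+o(1)\Big)\,v\,(Km)^\ell .
\]
By Lemma \ref{L:ord}(i), they span a subspace of $\LL_{Km+3\ell}$ that
meets $\LL_{Km+3\ell}[m\lambda]$ only in $0$. Lemma \ref{L:dim} now
gives
\begin{equation}\label{eq:upper}
N_{Km+3\ell}(m\lambda)\le
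\Big(\sum_k\pi_k(1-\lambda_k/K)^\ell+o(1)\Big)\,v\,(Km)^\ell .
\end{equation}

Apply Lemma \ref{L:BM} to $\LL_{m+\ell}[m\lambda]$ and
$\LL_{(K-1)m+\ell}[0]$. By \eqref{eq:lower} and \eqref{eq:upper},
\[
q^{1/\ell}+K-1\le K\Big(\sum_k\pi_k(1-\lambda_k/K)^\ell\Big)^{1/\ell}.
\]
The right side is $K-\sum_k\pi_k\lambda_k+O(1/K)$ as $K\to\infty$.
Hence $q^{1/\ell}\le1-\sum_k\pi_k\lambda_k$.
\end{proof}

For a test function $\phi$ and $\eps\in[0,1]$, take
$\lambda_k=\eps\,(\phi(k/n)-1/n)_+$. Theorem \ref{T:delay} then gives
\begin{equation}\label{eq:Qupper}
Q_w(\eps\phi)\le\exp\big[-\eps\ell\,(p_w(\phi)-1/n)\big].
\end{equation}

\section{Law of large numbers}\label{S:LLN}

We obtain a lower bound on $Q_w$ by postponing the early swaps of a
timed word. Fix a test function $\phi$ and $\theta\in(0,1]$. For a
swap $e$ put $\Phi_e:=\max_{f\preceq e}\phi(x_f/n)$. Let $J$ be the
number of swaps by time $\theta$, and put
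\[
S:=\sum_{e:\,t_e\le\theta}\phi(x_e/n),\qquad
S^*:=\sum_{e:\,t_e\le\theta}\Phi_e .
\]

\begin{lemma}[Postponing swaps]\label{L:shift}
For $0<\alpha\le\frac12$,
\[
Q_w(\alpha\theta\phi)\ge\E_w\exp\big[-\alpha S^*-\alpha^2J\big].
\]
\end{lemma}

\begin{proof}
The numbers $\Phi_e$ depend only on the commutation class, and are
nondecreasing along $\prec$. Replace each time $t_e$ by
\[
t_e+\alpha\Phi_e\,(\theta-t_e)_+ .
\]
This expression is strictly increasing in $t_e$ and nondecreasing in
$\Phi_e$. So it defines an injection of each polytope
\eqref{eq:polytope} into itself. The new time of $e$ is at least
$\alpha\theta\Phi_e\ge\alpha\theta\phi(x_e/n)$. The Jacobian is
$\prod_{t_e\le\theta}(1-\alpha\Phi_e)$ almost everywhere, and
$1-y\ge e^{-y-y^2}$ for $y\in[0,\frac12]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:LLN}]
Put $u:=(\theta\ell)^{-1/2}$, so that $u\ge1/n$ and
$\E|J-\theta\ell|\le u\theta\ell$. Assume that $u\le1$.

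If $f\prec e$, there is a chain of swaps from $f$ to $e$ whose
locations change by at most one at each step. It contains a strictly
monotone subsequence of length $|x_e-x_f|+1$. So
$0\le S^*-S\le JL_\theta/n$. Since $L_\theta\le n$, Lemma
\ref{L:mono} gives
\begin{equation}\label{eq:star}
\E(S^*-S)\le\frac{\theta\ell}n\,\E L_\theta+\E|J-\theta\ell|
\le\theta\ell\,(6\sqrt\theta+3u).
\end{equation}

Let $\alpha=u/2$ and
$Y:=\theta\ell\,(p_w(\phi)-1/n)-S^*-\alpha J$. Lemma \ref{L:shift} and
\eqref{eq:Qupper} together say that $\E e^{\alpha Y}\le1$. Hence
$\E Y_+\le1/\alpha=2u\theta\ell$. With \eqref{eq:star} this gives
\[
\E\Big(p_w(\phi)-\frac S{\theta\ell}\Big)_+\le6\sqrt\theta+7u .
\]
Now apply this to $1-\phi$, for which $S$ becomes $J-S$. Adding the
two bounds, we obtain
\begin{equation}\label{eq:twosided}
\E\Big|\frac S{\theta\ell}-p_w(\phi)\Big|\le12\sqrt\theta+15u .
\end{equation}
Finally take $\theta=k/\ell$. Then $S$ differs from
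$\sum_{j\le k}\phi(s_j/n)$ by at most $|J-k|$, whose mean is at most
$\sqrt k$.
\end{proof}

The next estimate is the link to Theorem \ref{T:first}.

\begin{prop}[Small delays]\label{P:small}
For every $w\ne\id$, every test function $\phi$ and
$0<\eps\le\frac18$,
\[
\Big|\,p_w(\phi)+\frac{\log Q_w(\eps\phi)}{\eps\ell}\,\Big|
\le19\big(\eps^{1/3}+\eps^{-1/3}\ell^{-1/2}\big).
\]
\end{prop}

\begin{proof}
By \eqref{eq:Qupper}, the quantity inside the absolute value is at
most $1/n\le\ell^{-1/2}$. For the other direction take
$\alpha=\eps^{1/3}$ and $\theta=\eps^{2/3}$. Lemma \ref{L:shift} and
Jensen's inequality give
\[
-\frac{\log Q_w(\eps\phi)}{\eps\ell}\le\frac{\E S^*}{\theta\ell}+\alpha
\le p_w(\phi)+18\sqrt\theta+18u+\alpha .
\]
The last step follows from \eqref{eq:star} and \eqref{eq:twosided} if
$u\le1$, and from $S^*\le J$ if $u>1$.
\end{proof}

\section{Free energy}\label{S:free}

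Throughout this section $\lambda:[0,1]\to[0,\frac12]$ is continuous,
and time is stretched by the factor $n$. The timed words on $[0,n]$
whose swaps lie above the curve $t=n\lambda(x/n)$ have total volume
\[
Z_w(\lambda):=\frac{n^\ell R(w)}{\ell!}\,Q_w(\lambda).
\]

\begin{prop}[Free energy]\label{P:free}
If $w_n\to\mu$, then $n^{-2}\log Z_{w_n}(\lambda)$ converges to a
finite limit $F(\mu,\lambda)$ that depends only on $\mu$ and $\lambda$.
\end{prop}

We first compare $Z_w(\lambda)$ with probabilities for a Poisson
process. Fix $z\in(0,1)$, and let $\Pi$ be a Poisson process of rate
$z$ on $\{1,\dots,n-1\}\times[0,\infty)$. A set of points
{\bf contains} $w$ if some subset of it, read in order of time, is a
reduced word for $w$. Let $E(w)$ be the event that the points of $\Pi$
up to time $n$ form exactly a timed word for $w$ lying above the
curve. Then
\begin{equation}\label{eq:exact}
\P(E(w))=e^{-zn(n-1)}z^\ell Z_w(\lambda).
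\end{equation}
Let $U_n$ be the region $n(\lambda(x/n)-z)\le t\le n(1+z)$. Since
$\lambda\le\frac12$, the affine change of time with slope $1/(1+4z)$
that sends $n(1+z)$ to $n$ maps $U_n$ into the region above the curve.
Bounding a probability by the expected number of suitable subsets, we
get
\begin{equation}\label{eq:contains}
\P(\Pi\cap U_n\text{ contains }w)\le z^\ell(1+4z)^\ell Z_w(\lambda).
\end{equation}

For $\sigma\in\ess_n$ and $0\le k,x\le n$ define the {\bf height}
\[
g^\sigma_k(x):=x-2\,\#\{i\le x:\sigma(i)\le k\}.
\]
It changes by $\pm1$ when $x$ changes by one, and by at most $2$ when
$k$ does. Given a set of points, start from the identity and read the
points in order of time. At a point with location $x$, exchange the
particles at $x$ and $x+1$ if they are in increasing order, and
otherwise do nothing. Write $g_k(x,t)$ for the heights at time $t$. A
point at $x$ acts by
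\begin{equation}\label{eq:update}
g_k(x)\leftarrow\min\{g_k(x-1),g_k(x+1)\}+1 .
\end{equation}
This update preserves order and never lowers a height, so adding
points can only raise the heights. The exchanges performed form a
reduced word for the final permutation $\sigma$. If
$g^\sigma_k\ge g^w_k$ for all $k$, then $\sigma\ge w$ in the Bruhat
order, and so the set of points contains $w$
\cite[Theorems 2.1.5 and 2.2.2]{BB}.

\begin{lemma}[Repair]\label{L:repair}
Let $1\le j\le n$, and suppose that $g_k(\cdot,n)\ge g_k^w-2j$ for all
$k$. There is a word of length $2j(n-1)$ after which $g_k\ge g_k^w$
for all $k$. With probability at least $(z^2/12)^{2jn}$, the points of
$\Pi$ with times in $(n,n(1+z)]$ also achieve this.
\end{lemma}

\begin{proof}
Let $\bar g_k$ be the height of the reverse permutation. All heights
agree with it at $x=0$ and $x=n$. Suppose that
$g_k\ge\min\{G,\bar g_k\}$, where $G$ is $1$-Lipschitz on $\mathbb Z$.
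By \eqref{eq:update} and induction on $x$, after the sweep
$1,2,\dots,n-1$ the same bound holds with $G(x+1)+1$ in place of
$G(x)$. Similarly the sweep $n-1,\dots,1$ replaces $G(x)$ by
$G(x-1)+1$. So $j$ sweeps of the first kind followed by $j$ of the
second replace $G$ by $G+2j$. Take $G$ to be an extension of
$g_k^w-2j$, and note that $g^w_k\le\bar g_k$.

Divide $(n,n(1+z)]$ into $6n$ intervals of length $z/6$. For
$0\le i<j$ and $1\le x<n$, require a point at location $x$ in interval
number $x+2i$, and one at location $n-x$ in interval number $3n+x+2i$.
These points form the above word, up to commutation. The requirements
are independent, and each has probability $1-e^{-z/6}\ge z/12$.
\end{proof}

The hypothesis of the lemma always holds with $j=n$, and
$R(w)\le n^\ell$. With \eqref{eq:contains} this shows that
$|\log Z_w(\lambda)|=O(n^2)$, uniformly in $w$.

A {\bf path} moves forward in time at integer locations, makes
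instantaneous unit steps left or right, and passes through none of the
points. Its {\bf cost} is its number of steps. For a path of cost $c$
from $q$ to $q'$ we have
\begin{equation}\label{eq:path}
g_k(q')-g_k(q)\le c .
\end{equation}
Conversely, trace backward in time from $q'$, and step to a lower
neighbour just before meeting a point; such a neighbour exists by
\eqref{eq:update}. This gives a path with equality in \eqref{eq:path}.
We stop on reaching time $0$ or one of the locations $1$ and $n-1$.

\begin{proof}[Proof of Proposition \ref{P:free}]
Let $w_n\to\mu$ and $w'_N\to\mu$. Suppose that
$n^{-2}\log Z_{w_n}(\lambda)\to a$, after passing to a subsequence. It
suffices to show that
$\liminf N^{-2}\log Z_{w'_N}(\lambda)\ge a$. Fix $z\in(0,1)$ and
$\eps\in(0,\frac1{100})$. By \eqref{eq:exact},
\[
n^{-2}\log\P(E(w_n))\to b:=a+\iota(\mu)\log z-z .
\]

{\it Step 1: a limiting profile.} Let $r:=\lceil1/\eps\rceil$. For
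$0\le i\le r$ put $k_i:=\lfloor in/r\rfloor$ and
$G_i^n(x,t):=g_{k_i}(nx,nt)/n$, interpolated linearly in $x$. Let
$\gamma^n$ be the measure on $[0,1]^2$ with mass $n^{-2}$ at each point
of $\Pi/n$. Let $\gamma_i^n$ be the part coming from points at which
$g_{k_i}$ increases. Each increase has size $2$, so
\begin{equation}\label{eq:integral}
\int_{y}^{y'}\big(G_i^n(x,t)-G_i^n(x,0)\big)\,dx
=2\gamma_i^n\big([y,y']\times[0,t]\big)+O(1/n).
\end{equation}
On $E(w_n)$ all these measures have mass at most $1$. By compactness
there is a tuple of measures $(\gamma,\gamma_0,\dots,\gamma_r)$ each
of whose weak neighbourhoods $O$ satisfies
\[
\limsup_n\, n^{-2}\log\P\big(E(w_n),\
(\gamma^n,\gamma_0^n,\dots,\gamma_r^n)\in O\big)\ge b .
\]
Then $\gamma_i\le\gamma$, and $\gamma$ vanishes on $\{t<\lambda(x)\}$.

For continuous $h\ge0$, the exponential Chebyshev inequality for $\Pi$
gives
\[
\int h\,d\gamma\le z\int(e^h-1)\,dx\,dt-b .
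\]
By approximation this holds for bounded Borel $h\ge0$. Taking large
multiples of indicators of null sets shows that $\gamma$ has a density
$\varrho$. Taking truncations of $\log^+\varrho$ then shows that
$\int\varrho\log^+\varrho<\infty$.

In particular, weak convergence to $\gamma_i$ implies uniform
convergence on rectangles. Since $G_i^n$ is $1$-Lipschitz in $x$,
\eqref{eq:integral} shows that it also implies uniform convergence of
$G_i^n$ to a function $G_i$ determined by $\gamma_i$. Hence for every
$\kappa>0$,
\begin{equation}\label{eq:near}
\limsup_n\, n^{-2}\log
\P\big(\max_i\|G_i^n-G_i\|_\infty\le\kappa\big)\ge b .
\end{equation}
The function $G_i$ is continuous, $1$-Lipschitz in $x$ and
nondecreasing in $t$, and it satisfies the limit of
\eqref{eq:integral}. Its boundary values are $G_i(0,t)=0$,
$G_i(1,t)=1-2i/r$, and
\[
G_i(x,0)=|x-\tfrac ir|-\tfrac ir,\qquad
G_i(x,1)=x-2\mu\big([0,x]\times[0,\tfrac ir]\big).
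\]

{\it Step 2: good and bad squares.} Divide $[0,1]^2$ into $K^2$ equal
squares. For a square $B$, let $B^+$ be $B$ widened by $\eps/K$ on the
left and on the right, within $[0,1]^2$. Call $B$ {\bf good} if there
are affine functions $A_{B,i}$ with $|G_i-A_{B,i}|\le\eps^2/K$ on
$B^+$ for all $i$, and {\bf bad} otherwise. A function that is
nondecreasing in each variable is differentiable almost everywhere
\cite{CC}, and $G_i(x,t)+x$ is such a function. So almost every point
lies in a good square for all large $K$.

Let $\widehat G_i$ agree with $G_i$ at times that are multiples of
$1/K$, and be linear in $t$ in between. It is $1$-Lipschitz in $x$.
For good $B$ it is within $\eps^2/K$ of $A_{B,i}$ on $B^+$. For any
$B$, \eqref{eq:integral} and the Lipschitz property give
\[
0\le\partial_t\widehat G_i\le\eps M_B\ \text{ on }B^+,
\qquad\text{where}\quad M_B:=\big(2K^2\gamma(B)+4\big)/\eps .
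\]
Here $K^2\gamma(B)$ is the average of $\varrho$ over $B$. By Jensen's
inequality, the integrability of $\varrho\log^+\varrho$ and dominated
convergence, we can choose $K$ so large that
\begin{equation}\label{eq:bad}
\frac3{K^2}\sum_{B\text{ bad}}M_B\log\frac{2M_B}z\le\eps .
\end{equation}
We also take $K$ so large that each $B^+$ lies either in
$\{t<\lambda(x)\}$ or in $\{t\ge\lambda(x)-z\}$.

Using \eqref{eq:near}, fix $n$ such that $L:=n/K\ge2/\eps$ and
\[
\P\big(\max_i\|G_i^n-G_i\|_\infty\le\eps^2/K\big)\ge e^{(b-\eps)n^2}.
\]
For good $B$, the {\bf tile} of $B$ is the square $nB$ without its two
vertical sides. Let $\mathcal A_B$ be the event that every path in the
tile, from $q$ to $q'$ with cost $c$, satisfies
\[
\nabla A_{B,i}\cdot(q'-q)\le c+4\eps^2L\qquad\text{for all }i .
\]
This event is increasing and depends only on the points in the tile.
So the $\mathcal A_B$ are independent. By \eqref{eq:path} they all
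occur when $\max_i\|G_i^n-G_i\|_\infty\le\eps^2/K$. Therefore
\begin{equation}\label{eq:product}
\prod_{B\text{ good}}\P(\mathcal A_B)\ge e^{(b-\eps)n^2}.
\end{equation}

{\it Step 3: dilation.} Now let $N$ be large, and regard $\Pi$ as part
of a Poisson process on $\mathbb Z\times\mathbb R$. Let $\mathcal F_B$
be the increasing event that every path in $NB^+$, from $q$ to $q'$
with cost $c$, satisfies
\begin{equation}\label{eq:FB}
N\widehat G_i(q'/N)-N\widehat G_i(q/N)\le(1+8\eps)\,c+7\eps^2N/K
\qquad\text{for all }i .
\end{equation}

Suppose that $B$ is bad. Cut time into intervals of length $1/M_B$,
and require a point at every location of $NB^+$ in every interval that
lies in its time range. Then a path of duration $d$ has
$c\ge M_Bd-2$. The left side of \eqref{eq:FB} is at most
$c+\eps M_Bd$, so $\mathcal F_B$ occurs. Thus for large $N$,
\[
\P(\mathcal F_B)\ge\Big(\frac z{2M_B}\Big)^{3M_BN^2/K^2}.
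\]

Suppose that $B$ is good. Cover $NB^+$ by translates of its tile,
spaced by $L$ vertically and by $\lfloor(1-3\eps)L\rfloor$
horizontally. For large $N$, at most $(1+7\eps)(N/n)^2$ translates are
needed. Assume that the translate of $\mathcal A_B$ occurs in each.
Cut a path whenever it enters a new row of tiles, and after every
$\lfloor\eps L\rfloor$ steps. Neighbouring tiles overlap by at least
$3\eps L$, so each piece lies in a single tile. There are at most
$N/(KL)+2+2c/(\eps L)$ pieces. Summing over them gives
\[
\nabla A_{B,i}\cdot(q'-q)\le(1+8\eps)\,c+4\eps^2N/K+8\eps^2L,
\]
which implies \eqref{eq:FB} when $N\ge8n$.

Increasing events of a Poisson process are positively correlated
\cite[Theorem 20.4]{LP}. So \eqref{eq:bad} and \eqref{eq:product} give
\begin{equation}\label{eq:allF}
\P\Big(\bigcap_B\mathcal F_B\Big)\ge
\exp\Big[N^2\big((1+7\eps)(b-\eps)-\eps\big)\Big].
\end{equation}

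{\it Step 4: the final heights.} Assume that every $\mathcal F_B$
occurs, and discard the points outside $U_N$. Then \eqref{eq:FB} still
holds. Indeed, either $NB^+\subseteq U_N$, or $B^+$ lies below the
curve, and in that case $\widehat G_i$ does not depend on $t$ in $B^+$.

Consider the heights generated by the remaining points in the system
of size $N$, now with $k_i=\lfloor iN/r\rfloor$. Trace a path backward
from $(x,N)$, where $0<x<N$, with equality in \eqref{eq:path}. Its
cost $c$ is at most $2N$. By the boundary values of $G_i$, its
starting point $q$ satisfies
$|g_{k_i}(q)-N\widehat G_i(q/N)|\le4$. Cut the path at times that are
multiples of $N/K$, and after every $\lfloor\eps N/K\rfloor$ steps.
This gives at most $5K/\eps$ pieces, each lying in some $NB^+$.
Summing \eqref{eq:FB} over the pieces, we find that
\[
g_{k_i}(x,N)\ge NG_i(x/N,1)-51\eps N-4 .
\]
Since $w'_N\to\mu$, we have $NG_i(x/N,1)=g^{w'_N}_{k_i}(x)+o(N)$
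uniformly in $x$. Every $k$ is within $\eps N+1$ of some $k_i$. So for
large $N$,
\[
g_k(\cdot,N)\ge g_k^{w'_N}-56\eps N\qquad\text{for all }k .
\]
Apply Lemma \ref{L:repair} with $j=\lceil28\eps N\rceil$. Together
with \eqref{eq:allF} and \eqref{eq:contains}, it gives
\begin{multline*}
\liminf_N\frac{\log Z_{w'_N}(\lambda)}{N^2}
+\iota(\mu)\log\big(z(1+4z)\big)\\
\ge(1+7\eps)(b-\eps)-\eps+56\eps\log\frac{z^2}{12}.
\end{multline*}
Letting $\eps\to0$ shows that the lower limit is at least
$a-z-\iota(\mu)\log(1+4z)$. Now let $z\to0$.
\end{proof}

\section{Limit laws}

\begin{proof}[Proof of Theorem \ref{T:first}]
{\it Part (i).} Let $w_n\to\mu$ with $\iota(\mu)>0$, and let $\phi$ be
a test function. We have $Q_w(\eps\phi)=Z_w(\eps\phi)/Z_w(0)$. So by
Propositions \ref{P:small} and \ref{P:free}, for $0<\eps\le\frac18$
every limit point of $p_{w_n}(\phi)$ is within $19\eps^{1/3}$ of
\[
\frac{F(\mu,0)-F(\mu,\eps\phi)}{\eps\,\iota(\mu)} .
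\]
As $\eps$ is arbitrary, $p_{w_n}(\phi)$ converges, and its limit
depends only on $\mu$ and $\phi$. Test functions span a dense subspace
of $C[0,1]$. Hence $s_1/n$ converges in law to a measure $\law[\mu]$,
characterized by
\begin{equation}\label{eq:char}
\int\phi\,d\law[\mu]=\lim_{\eps\downarrow0}
\frac{F(\mu,0)-F(\mu,\eps\phi)}{\eps\,\iota(\mu)} .
\end{equation}

For continuity, let $\mu_j\to\mu$, with none of these permutons the
diagonal. Fix metrics for the weak topologies. Choose a permutation
$v_j$ of size at least $j$ whose permuton is within $1/j$ of $\mu_j$,
and whose scaled first swap has a law within $1/j$ of $\law[\mu_j]$.
Then $v_j\to\mu$, and so $\law[\mu_j]\to\law[\mu]$.

{\it Part (ii).} Let $\ell,\ell'$ be the numbers of inversions of
$w,w'$, and put $\Delta:=\delta\log(1/\delta)$. Below, $C$ denotes
varying absolute constants. The hypothesis says that
$|g^w_k-g^{w'}_k|\le2\delta n$ for all $k$. Apply Lemma \ref{L:repair}
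with $j=\lceil\delta n\rceil$ and $z=\delta$. Its first statement, used
in both directions, gives $|\ell-\ell'|\le4\delta n^2$. Its second
statement, with \eqref{eq:exact} and \eqref{eq:contains}, gives
\[
z^{\ell'}(1+4z)^{\ell'}Z_{w'}(\lambda)\ge
e^{-zn^2}z^\ell Z_w(\lambda)\,(z^2/12)^{2jn}.
\]
By symmetry,
$|\log Z_w(\lambda)-\log Z_{w'}(\lambda)|\le Cn^2\Delta$. Use this for
$\lambda=0$ and $\lambda=\eps\phi$. Proposition \ref{P:small} then
gives
\[
|\ell\,p_w(\phi)-\ell'p_{w'}(\phi)|\le
Cn^2\Big(\frac\Delta\eps+\eps^{1/3}+\frac{\eps^{-1/3}}n\Big).
\]
Take $\eps=\Delta^{3/4}/8$. Since $1/n\le\delta\le2\Delta$, the right
side is at most $Cn^2\Delta^{1/4}$, and so is $|\ell-\ell'|$. Divide
by $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:process}]
Given $s_{k+1},\dots,s_\ell$, the configuration $\sigma_k$ is
determined, and $(s_k,\dots,s_1)$ is a uniform reduced word for
$\sigma_k^{-1}$. Let $\xi_k$ be the conditional law of $s_k/n$. The
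variables
\[
\psi(k/\ell,s_k/n)-\int\psi(k/\ell,x)\,\xi_k(dx)
\]
are bounded reverse martingale differences. So their average over $k$
tends to $0$ in $L^2$.

Fix $\alpha>0$. The permutons with $\iota\ge\alpha$ form a compact
set. Theorem \ref{T:first}(i) therefore implies that the distance
between $\law[\mu_v]$ and the law of $s_1/n$ under $\P_v$ tends to $0$,
uniformly over $v\in\ess_n$ with $\inv(v)\ge\alpha n^2$. Since
$\inv(\sigma_k^{-1})=k$, we may replace $\xi_k$ by
$\law[\mu_{\sigma_k^{-1}}]$ for all $k\ge\alpha n^2$, with an error
$o(1)$ in the average. The remaining terms are a fraction at most
$\alpha/\iota(\mu)+o(1)$ of the total. Let $\alpha\to0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADHV}
O.~Angel, D.~Dauvergne, A.~E. Holroyd, and B.~Vir\'ag.
The local limit of random sorting networks.
{\em Ann. Inst. Henri Poincar\'e Probab. Stat.}, 55, 2019.

\bibitem{AHRV}
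O.~Angel, A.~E. Holroyd, D.~Romik, and B.~Vir\'ag.
Random sorting networks.
{\em Adv. Math.}, 215:839--868, 2007.

\bibitem{BGS}
R.~Basu, S.~Ganguly, and A.~Sly.
Upper tail large deviations in first passage percolation.
{\em Comm. Pure Appl. Math.}, 74, 2021. arXiv:1712.01255.

\bibitem{BB}
A.~Bj\"orner and F.~Brenti.
{\em Combinatorics of Coxeter Groups}. Springer, 2005.

\bibitem{CC}
Y.~Chabrillac and J.-P. Crouzeix.
Continuity and differentiability properties of monotone real functions
of several real variables.
{\em Math. Programming Stud.}, 30:1--16, 1987.

\bibitem{D}
D.~Dauvergne.
The Archimedean limit of random sorting networks.
{\em J. Amer. Math. Soc.}, 35, 2022. arXiv:1802.08934.

\bibitem{EG}
P.~Edelman and C.~Greene.
Balanced tableaux.
{\em Adv. Math.}, 63:42--99, 1987.

\bibitem{FG}
J.~Fulman and L.~Goldstein.
Stein's method, semicircle distribution, and reduced decompositions of
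the longest element in the symmetric group. arXiv:1405.1088.

\bibitem{GR}
V.~Gorin and M.~Rahman.
Random sorting networks: local statistics via random matrix laws.
{\em Probab. Theory Related Fields}, 175, 2019.

\bibitem{HKMRS}
C.~Hoppen, Y.~Kohayakawa, C.~G. Moreira, B.~R\'ath, and R.~M. Sampaio.
Limits of permutation sequences.
{\em J. Combin. Theory Ser. B}, 103:93--113, 2013.

\bibitem{KK}
K.~Kaveh and A.~G. Khovanskii.
Newton--Okounkov bodies, semigroups of integral points, graded algebras
and intersection theory.
{\em Ann. of Math.}, 176:925--978, 2012.

\bibitem{K}
S.~V. Kerov.
Transition probabilities of continual Young diagrams and the Markov
moment problem.
{\em Funktsional. Anal. i Prilozhen.}, 27(2):32--49, 1993.

\bibitem{LP}
G.~Last and M.~Penrose.
{\em Lectures on the Poisson Process}. Cambridge University Press, 2018.

\bibitem{LM}
R.~Lazarsfeld and M.~Musta\c t\u a.
Convex bodies associated to linear series.
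{\em Ann. Sci. \'Ec. Norm. Sup\'er.}, 42:783--835, 2009.

\bibitem{L}
R.~I. Liu.
{\em Specht modules and Schubert varieties for general diagrams}.
PhD thesis, Massachusetts Institute of Technology, 2010.

\bibitem{O}
A.~Okounkov.
Brunn--Minkowski inequality for multiplicities.
{\em Invent. Math.}, 125:405--411, 1996.

\bibitem{OO}
A.~Okounkov and G.~Olshanski.
Shifted Schur functions.
{\em St. Petersburg Math. J.}, 9:239--300, 1998.

\bibitem{Pa}
B.~Pawlowski.
Cohomology classes of interval positroid varieties and a conjecture of
Liu.
{\em Electron. J. Combin.}, 25(4):P4.4, 2018.

\bibitem{Se}
L.~Setiabrata.
Existence of asymptotic growth rate of principal specializations of
Schubert polynomials. arXiv:2612.42408.

\bibitem{St}
R.~P. Stanley.
On the number of reduced decompositions of elements of Coxeter groups.
{\em European J. Combin.}, 5:359--372, 1984.

\bibitem{V}
J.~Verges.
Large deviation principle at speed $n^d$ for the random metric in
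first-passage percolation. arXiv:2404.09589.

\end{thebibliography}

\end{document}
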